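\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,titlesec,enumerate}
\usepackage[margin=1in]{geometry}

\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}
\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}[theorem]

\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\PL}{\mathscr{P}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
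\DeclareMathOperator{\add}{add}
\newcommand{\std}{\mathrm{std}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\disj}{\mathrm{disj}}
\newcommand{\hw}{\mathrm{hw}}
\newcommand{\Fr}{\mathrm{Fr}}

\begin{document}

\title{Nearby cycles of degenerate and metaplectic Whittaker sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this article we determine the subquotients of the monodromy filtration on the geometric Jacquet functor of a Whittaker sheaf on Drinfeld's compactification. Campbell did this for the basic nondegenerate Whittaker sheaf and a regular dominant cocharacter. We allow any cocharacter, arbitrary poles, degenerate characters, and metaplectic twisting at any root of unity. The answer is given by restriction to the dual Levi subgroup and by Picard-Lefschetz oscillators for the dual nilradical. In the metaplectic case there is a third factor, related to the small quantum group.
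\end{abstract}

\section{Introduction}

\subsection{} In this article we study what becomes of a Whittaker sheaf when its character degenerates. The space of characters has one stratum for each standard parabolic, and degeneration from one stratum to another glues together the extended Whittaker category of \cite{G3} and \cite{AG}. Campbell \cite{C} considered the nearby cycles of the basic Whittaker sheaf along a path from the open stratum to the closed one. He identified the subquotients of the monodromy filtration with the Picard-Lefschetz oscillators of Schieder \cite{S1}, \cite{S2}. We compute these subquotients for every pair of strata, for Whittaker sheaves with arbitrary poles, and for their metaplectic versions.

The Jacquet functors on Whittaker categories, which govern the restrictions of nearby cycles to the defect strata, have been studied more widely. Raskin \cite{R} computed them for the Borel subgroup, F{\ae}rgeman and Hayash \cite{FH} for all parabolics, and Gaitsgory and Lysenko \cite{GL} treated the Borel subgroup in the metaplectic setting. For the monodromy filtration, Campbell's theorem is to our knowledge the only case previously known. Our proof is independent of these results.

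\subsection{} We work in either of two contexts. In the first, $k=\overline{\mathbb{F}}_p$ and sheaves are constructible $\Ql$-complexes. In the second, $k$ is algebraically closed of characteristic zero and sheaves are complexes of holonomic D-modules. Let $\chi$ be a nontrivial Artin-Schreier sheaf, respectively exponential D-module, on $\G_a$, and write $\chi(f)$ for its pullback along a function $f$. Call a semisimple perverse sheaf \emph{admissible} if its simple summands descend to pure sheaves over a finite field, respectively are regular holonomic and of geometric origin (\cite{BBD}, 6.2.4). The superscript $\Delta$ denotes t-exact smooth pullback.

Let $X$ be a smooth connected projective curve and $G$ a pinned connected reductive group, with opposite Borel subgroups $B=TN$ and $B^-=TN^-$. We assume that $[G,G]$ is simply connected; Drinfeld's compactification for other groups is obtained from this case by passing to a central extension by a torus. Write $\Lambda$ for the coweight lattice, $\alpha_i$ and $\check\alpha_i$ ($i\in I$) for the simple coroots and roots, $R^+$ for the positive coroots, and $\rho,\check\rho$ for the half-sums of positive coroots and roots. A subset $J\subset I$ determines a Levi subgroup $M_J$ with Weyl group $W_J$, positive coroots $R^+_J$, and dual group $\check M_J$. For $J$-dominant $\nu\in\Lambda$, let $\ch_J^\nu$ be the character of the irreducible $\check M_J$-module of highest weight $\nu$.

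Fix a finite set $S\subset X$ and a $\Lambda$-valued divisor $E$ supported on $S$, which will bound the poles. After choosing a square root of $\omega_X$, put
\[ Y:=\overline{\Bun}_B\times_{\Bun_T}\{\rho(\omega_X)(-E)\}. \]
For $E=0$ this is the stack $\overline{\Bun}_{N^\omega}$ of \cite{C}.

\subsection{} A \emph{configuration} is a $\Lambda$-valued divisor $D\leq E$. Configurations form the scheme $\Conf=\coprod_{\mu\geq0}X^\mu$, where $\mu=\deg(E-D)$ and $X^\mu$ is a product of symmetric powers of $X$. The defect stratum $Y_{=\mu}$ classifies $D\in X^\mu$ together with a $B$-bundle inducing the $T$-bundle $\rho(\omega_X)(-D)$. The projection $\mathfrak m:Y_{=\mu}\to X^\mu$ is smooth of relative dimension $d_\mu=d_0-2\langle\mu,\check\rho\rangle$.

Each configuration has the form $\sum_{s\in S}\nu_s s+\sum_{a=1}^l\nu_ax_a$, with $\nu_a<0$ and distinct $x_a\notin S$. Writing $\underline\nu$ for the tuple of all its labels, we obtain a bijective map
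\[ u:C:=\coprod_{l\geq0}\Big(\coprod_{\underline\nu}(X\setminus S)^l_{\disj}\Big)\Big/\Sigma_l\longrightarrow\Conf, \]
which on each component is a locally closed embedding up to universal homeomorphism. Let $C^J\subset C$ be the union of the components whose labels are $J$-dominant. For $D\in C^J$ and $i\in J$, a point of $\mathfrak m^{-1}(D)$ gives a class in $H^1(X,\omega_X(-\langle D,\check\alpha_i\rangle))$. Its image in $H^1(X,\omega_X)=k$ is denoted by $\ev_i$. For a perverse sheaf $\K$ on $C^J$, define
\[ \IC_J(\K):=\text{the intermediate extension to $Y$ of }\ \mathfrak m^\Delta\K\otimes\chi\Big(\sum_{i\in J}\ev_i\Big), \]
the extension being taken one component at a time. For simple $\K$ these are all the simple Whittaker sheaves whose character is supported on $J$.

The torus $T$ acts on $Y$, with $t$ multiplying $\ev_i$ by $\check\alpha_i(t)$. A cocharacter $\gamma\in\Lambda$ gives an action map $a_\gamma:\G_m\times Y\to Y$. The geometric Jacquet functor $\Psi_\gamma$ sends $\F$ to the unipotent nearby cycles of $a_\gamma^*\F$ for the projection $\A^1\times Y\to\A^1$. It is t-exact, and the associated graded $\gr\Psi_\gamma(\F)$ for the monodromy filtration carries an action of the Lefschetz $\mathfrak{sl}_2$.

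\subsection{} We need two operations on perverse sheaves on $C$. For $J'\subset J$ choose vector spaces $H^\nu_{\nu'}$ with $\ch_J^\nu=\sum_{\nu'}\dim(H^\nu_{\nu'})\ch_{J'}^{\nu'}$. A sheaf on $C^J$ is a collection of sheaves $\K_{\underline\nu}$, equivariant for the symmetric groups. Its \emph{restriction} is the sheaf on $C^{J'}$ given by
\[ (\Res^J_{J'}\K)_{\underline\nu'}:=\bigoplus_{\underline\nu}\K_{\underline\nu}\otimes\bigotimes_{a\in S\sqcup\{1,\dots,l\}}H^{\nu_a}_{\nu'_a}. \]

For a finite-dimensional vector space $U$, let $\PL_m(U)$ be the intersection complex on $X^{(m)}$ of the local system attached to the $\Sigma_m$-module $\sgn\otimes U^{\otimes m}$. For the standard representation $\std$ of $\mathfrak{sl}_2$, this is Schieder's Picard-Lefschetz oscillator. If $U$ is placed in a degree $\nu<0$, put
\[ \PL(U)\star\K:=\bigoplus_{m\geq0}\add_*\big((\PL_m(U)\boxtimes\K)|_{\disj}\big). \]
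Here we restrict to the pairs $(A,D)\in X^{(m)}\times C$ with $A$ reduced and disjoint from $S$ and $D$, and $\add(A,D)=D+\nu A$. If $U$ is $\Lambda$-graded with several negative degrees, we compose these operations. Note that $\PL(U\oplus U')\star\K\cong\PL(U)\star\PL(U')\star\K$.

Let $\mathfrak u_{J/J'}$ be the sum of the root spaces $\check{\mathfrak g}_{-\beta}$ of the dual Lie algebra for $\beta\in R_J^+\setminus R_{J'}^+$. It is an $\check M_{J'}$-module, and $\mathfrak u^{\hw}_{J/J'}$ denotes its $\Lambda$-graded space of highest weight vectors.

\begin{theorem}\label{main}
Let $J\subset I$, let $\K$ be an admissible perverse sheaf on $C^J$, and let $\gamma$ be any cocharacter. If $\gamma$ is not $J$-dominant, then $\Psi_\gamma(\IC_J(\K))=0$. Otherwise put $J'=\{i\in J:\langle\gamma,\check\alpha_i\rangle=0\}$. Then there is an $\mathfrak{sl}_2$-equivariant isomorphism
\[ \gr\Psi_\gamma(\IC_J(\K))\cong\IC_{J'}\big(\PL(\mathfrak u^{\hw}_{J/J'}\otimes\std)\star\Res^J_{J'}\K\big). \]
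\end{theorem}

The scheme $C^I$ is discrete, so for nondegenerate Whittaker sheaves admissibility is automatic. If $E=\sum\lambda_ss$ is dominant, write $\mathscr W^E$ for the Whittaker sheaf of \cite{FGV} attached to the point $E\in C^I$.

\begin{corollary}
Let $\gamma$ be dominant with centralizer $M_J$. Then
\[ \gr\Psi_\gamma(\mathscr W^E)\cong\bigoplus_{D=\sum\nu_ss}\ \bigotimes_{s\in S}\operatorname{Hom}_{\check M_J}(V_{\check M_J}^{\nu_s},V_{\check G}^{\lambda_s})\otimes\IC_J\big(\PL(\mathfrak u^{\hw}_{I/J}\otimes\std)\star\delta_D\big), \]
where $D$ runs through the $J$-dominant configurations supported on $S$.
\end{corollary}

For $S=J=\emptyset$ the summands are indexed by Kostant partitions, and we recover Theorem 1.4.1 of \cite{C}. In general there is one family of oscillators for each irreducible summand of the dual nilradical. For instance, if $G=\mathrm{SL}_3$, $S=\emptyset$, and $J=\{1\}$, there is a single family, living on the divisors $-\alpha_2A$.

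\subsection{}\label{twist} For the metaplectic version assume that $G$ is almost simple and simply connected. Let $\zeta$ be a Kummer sheaf on $\G_m$ of order $n$, invertible in $k$, and let $\mathscr L$ be the line bundle $\mathcal P\mapsto\det R\Gamma(X,\mathfrak g_{\mathcal P})$ on $\Bun_G$. As in \cite{G2}, a \emph{twisted sheaf} on a stack over $\Bun_G$ is a $(\G_m,\zeta)$-equivariant sheaf on the pullback of the $\G_m$-torsor of $\mathscr L$. This applies to $Y$, and to $\Conf$ by way of $\Bun_T$. On $\Bun_B$ and $\Bun_{B^-}$ the line bundle $\mathscr L$ is canonically pulled back from $\Bun_T$, so $\IC_J$ makes sense for twisted sheaves. The monodromy is now only quasi-unipotent, and we define $\Psi_\gamma(\F)$ as the unipotent nearby cycles of $\bigoplus_{j\in\mathbb Z/n}a_\gamma^*\F\otimes\zeta^j(t)$, where $t$ is the coordinate on $\G_m$.

Put
\[ Q(\nu)=\sum_{\check\alpha>0}\langle\nu,\check\alpha\rangle^2,\qquad n_\beta=\frac{n}{\gcd(n,Q(\beta))},\qquad n_i=n_{\alpha_i},\qquad[\nu]_i=\Big\lfloor\frac{\langle\nu,\check\alpha_i\rangle}{n_i}\Big\rfloor. \]
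The $n_\beta\beta$ are the positive roots of the metaplectic dual Lie algebra, whose simple coroots are the $\check\alpha_i/n_i$. We use it in place of $\check{\mathfrak g}$ to define $\mathfrak u_{J/J'}$, which now has weights $-n_\beta\beta$. We redefine $\ch_J^\nu$ as the character of the irreducible module for its Levi subalgebra of type $J$ with Dynkin labels $([\nu]_i)_{i\in J}$, translated so that the highest term is $e^\nu$.

To each $i$ with $n_i>1$ attach a path $i=j_0,j_1,\dots,j_h$ in the Dynkin diagram. We take $h=0$ except in two cases, where ``long'' and ``short'' refer to coroots.
\begin{enumerate}[(a)]
\item $\alpha_i$ is short and has a long neighbor $\alpha_j$ with $n_j=1$. The path then runs through all the long vertices.
\item $G$ has type $G_2$, both $n_j$ equal $2$, and $\alpha_i$ is long. The path then consists of both vertices.
\end{enumerate}
Set $\beta_{i,a}=\alpha_i+n_{j_1}\alpha_{j_1}+\dots+n_{j_a}\alpha_{j_a}$ for $0\leq a\leq h$. Let $\mathfrak c_{J/J'}$ be the graded vector space with a basis vector in degree $-\beta_{i,a}$ whenever $j_0,\dots,j_a\in J$ and $j_a\notin J'$. Outside cases (a) and (b), its degrees are simply the $-\alpha_i$ with $i\in J\setminus J'$ and $n_i>1$.

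Decomposing $\mathfrak g$ into root spaces shows that, up to a constant line on each component, the fiber of $\mathscr L$ at a point of $C$ is
\begin{equation}\label{line}
\bigotimes_{a=1}^l\omega_{x_a}^{-b(\nu_a)},\qquad b(\nu):=Q(\nu+\rho)-Q(\rho).
\end{equation}
We have $b(0)=b(-\alpha_i)=0$ and $b(\nu-n_\beta\beta)\equiv b(\nu)\bmod n$. Changing a label by $n_\beta\beta$, or adding a point labeled $-n_\beta\beta$ or $-\beta_{i,a}$, therefore changes (\ref{line}) by an explicit $n^{\text{th}}$ power. So the operations in the next statement are defined for twisted sheaves.

\begin{theorem}\label{meta}
Let $\K$ be an admissible twisted perverse sheaf on $C^J$. If $\gamma$ is not $J$-dominant, then $\Psi_\gamma(\IC_J(\K))=0$. Otherwise, with $J'$ as before, there is an $\mathfrak{sl}_2$-equivariant isomorphism
\[ \gr\Psi_\gamma(\IC_J(\K))\cong\IC_{J'}\big(\PL(\mathfrak u^{\hw}_{J/J'}\otimes\std)\star\PL(\mathfrak c_{J/J'})\star\Res^J_{J'}\K\big), \]
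where $\mathfrak{sl}_2$ acts trivially on $\mathfrak c_{J/J'}$.
\end{theorem}

Suppose that $S=\emptyset$, that all $n_i>1$, and that we are not in case (b). Then $u_{!*}(\PL(\mathfrak c_{I/\emptyset})\star\delta_0)$ is the intermediate extension of the twisted sign local system on the multiplicity-free divisors. This is the factorizable sheaf attached to the small quantum group in \cite{BFS} and \cite{G2}.

\subsection{} We prove the two theorems together. Theorem \ref{main} corresponds to $n=1$, where there is no twisting and the assumption on $G$ in Section \ref{twist} is not needed.

Over a finite field, Gabber's theorem reduces the problem to computing the class of $\Psi_\gamma(\F)$ in the Grothendieck group of mixed sheaves. In Section \ref{ncsec} we show that $\Psi_\gamma$ does not change the cohomology of $\F$ along the fibers of Zastava space. This rests on the contraction principle, which is used for similar purposes in \cite{AG} and \cite{C}. The trace of Frobenius on this cohomology is a Jacquet integral, which we evaluate in Section \ref{jacsec}. In Section \ref{proofsec} we compute it on simple objects, by the method of \cite{KL}: a class and its dual cannot both have negative weights. Section \ref{zerosec} deduces the case of D-modules.

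\section{Whittaker sheaves and Zastava spaces}

Until Section \ref{zerosec} we take $k=\overline{\mathbb F}_p$. Sheaves are twisted, and we omit the $\G_m$-torsors from the notation.

\subsection{}\label{whit} For $y\in X\setminus S$, let $Y^y\subset Y$ be the open locus where the defect avoids $y$. Let $N^\omega$ be the twist of $N$ by $\rho(\omega_X)$, and $O_y\subset K_y$ the completed local ring and its fraction field. Trivializations of the $N^\omega$-bundle on the formal disc at $y$ form an $N^\omega(O_y)$-torsor over $Y^y$, on which $N^\omega(K_y)$ acts by regluing. This action lifts canonically to $\mathscr L$. Each $i\in I$ gives a residue character $\res_i:N^\omega(K_y)\to\G_a$.

A sheaf on $Y$ is \emph{$J$-Whittaker} if for every $y$ it is equivariant for $N^\omega(K_y)$ against $\chi(\sum_{i\in J}\res_i)$. As usual, this is imposed for each group subscheme $N'\supset N^\omega(O_y)$ on a finite-dimensional quotient of the torsor. Since these groups are connected and unipotent, equivariance is a property, and it passes to perverse subquotients, extensions, and intermediate extensions. The regluing action is transitive on the fibers of $\mathfrak m$. By the residue theorem, the character is trivial on stabilizers exactly over $C^J$. Hence a sheaf is $J$-Whittaker if and only if its $*$-restrictions vanish over $C\setminus C^J$ and have the form $\mathfrak m^\Delta\K\otimes\chi(\sum_{i\in J}\ev_i)$ over $C^J$. See \cite{FGV}, Section 6, and \cite{G1}, Section 4, for this formalism.

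The open substack $Y_{\leq\mu}$ is quasi-compact. Adding a level structure to the $G$-bundle gives a smooth surjection $V\to Y_{\leq\mu}$ with connected fibers, where $V$ is a scheme of finite type. Pullback to $V$ is fully faithful on perverse sheaves, with image closed under subquotients (\cite{BBD}, 4.2.5 and 4.2.6). In this way results about schemes apply to $Y$.

\subsection{} The Zastava space $Z\subset Y\times_{\Bun_G}\Bun_{B^-}$ is the locus where the two reductions are generically transverse. Write $\mathfrak p:Z\to Y$ for the projection. We recall some facts from \cite{BFGM}. There is an affine morphism of finite type $\pi:Z\to\Conf$ such that, over $D$, the $B^-$-bundle induces $\rho(\omega_X)(-D)$. Put $Z^\mu=\pi^{-1}(X^\mu)$. If $E=\sum\lambda_xx$ and $D=\sum\nu_xx$, then $\pi^{-1}(D)$ is the product over $x$ of the intersections
\begin{equation}\label{fiber}
\overline{N(K_x)\varpi_x^{\lambda_x}}\cap N^-(K_x)\varpi_x^{\nu_x}\subset G(K_x)/G(O_x).
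\end{equation}
Here $\varpi_x$ is a uniformizer, and $d\varpi_x$ is used to remove the twist by $\rho(\omega_X)$. The points $\varpi^D=(\varpi_x^{\nu_x})$ form a section $\mathfrak s$ of $\pi$, and $\mathfrak p\mathfrak s$ is a section of $\mathfrak m$ on which the $\ev_i$ vanish.

The torus acts on $Z$ compatibly with $\mathfrak p$, by left translation on (\ref{fiber}). For regular dominant $\gamma$, the action $t*z=\gamma(t)^{-1}z$ extends to the monoid $\A^1$, with $0$ acting by $\mathfrak s\pi$. Since $\pi$ is affine, the existence of an extension amounts to a system of weak inequalities between $\gamma$ and the weights of $\pi_*\mathscr O_Z$. So the action extends to $\A^1$ for every dominant $\gamma$.

The $B^-$-reduction identifies $\mathscr L|_Z$ with $\pi^*\mathscr L$. On $Z^\mu$, the resulting $T$-action on $\mathscr L$ differs by a character from the one coming from $Y$. This changes $a_\gamma^*\F$ by a power of $\zeta(t)$, and so does not affect $\Psi_\gamma$.

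\subsection{} Although $\mathfrak p$ is not smooth, it behaves like a smooth map on Whittaker sheaves (compare \cite{G2} and \cite{R}). On $Z^\mu$ put $\mathfrak p^\Delta=\mathfrak p^*[-d_\mu](-d_\mu/2)$.

\begin{lemma}\label{smooth}
On $J$-Whittaker sheaves, and Zariski locally on $Z$, the functor $\mathfrak p^\Delta$ commutes with Verdier duality and with $\Psi_\gamma$ for dominant $\gamma$.
\end{lemma}

\begin{proof}
Let $Z'\subset Z^\mu$ be the open locus where $D$ avoids a given $y\notin S$. There the two reductions are transverse near $y$, which trivializes the $N^\omega$-bundle on the formal disc. Regluing gives a map
\[ f:Z'\times N'/N^\omega(O_y)\longrightarrow Y \]
extending $\mathfrak p$. We claim that for large $N'$ it is smooth along $Z'\times\{1\}$.

The obstruction to lifting a $B^-$-reduction $\mathcal P$ along a small deformation of the $G$-bundle lies in $H^1(X,(\mathfrak g/\mathfrak b^-)_{\mathcal P})$. Regluing the deformation by $v\in\operatorname{Lie}N'$ changes the obstruction by the image of $v$ under
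\[ \mathfrak n^\omega(K_y)\cong(\mathfrak g/\mathfrak b^-)_{\mathcal P}(K_y)\longrightarrow H^1(X,(\mathfrak g/\mathfrak b^-)_{\mathcal P}). \]
This map is surjective because $X\setminus\{y\}$ is affine. Since $Z'$ has finite type, a single $\operatorname{Lie}N'$ surjects at all of its points. This proves the claim. The relative dimension is $\dim N'/N^\omega(O_y)$ plus the Euler characteristic of $(\mathfrak g/\mathfrak b^-)_{\mathcal P}$, and the latter is $-d_\mu$.

By equivariance, $f^*\F\cong\mathfrak p^*\F\boxtimes\chi(\sum_{i\in J}\res_i)$. The same holds for $a_\gamma^*\F$ with the factor $\chi(\sum_{i\in J}t^{\langle\gamma,\check\alpha_i\rangle}\res_i)$, which is lisse across $t=0$. Duality and nearby cycles are compatible with smooth pullback and with tensoring by lisse sheaves. Restricting to $Z'\times\{1\}$ gives the lemma.
\end{proof}

\section{Nearby cycles and contraction}\label{ncsec}

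\subsection{} Let $i$ and $j$ be the embeddings of the loci $t=0$ and $t\neq0$, and let $L_a$ be the unipotent Jordan block of rank $a$ on $\G_m$. The unipotent nearby cycles of $\mathscr G$ are $\operatorname{colim}_ai^*j_*(\mathscr G\otimes L_a)$. If $\mathscr G[1]$ is perverse, they are also, up to Tate twist, the kernel of
\begin{equation}\label{beil}
j_!(\mathscr G[1]\otimes L_a)\longrightarrow j_*(\mathscr G[1]\otimes L_a)
\end{equation}
for large $a$, and they commute with duality \cite{B}. The Fourier transform in an auxiliary variable is a t-exact equivalence commuting with $j^*$, hence with $j_!$ and $j_*$. It therefore commutes with nearby cycles and their monodromy.

We also use Gabber's theorem (\cite{BB}, Section 5.1): if $\F$ is perverse and pure of weight $w$, then $\gr_i\Psi_\gamma(\F)$ is pure of weight $w+i$. In particular it is semisimple over $k$ (\cite{BBD}, 5.3.8).

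\begin{lemma}\label{equiv}
Let $\F$ be $J$-Whittaker. If $\gamma$ is $J$-dominant then $\Psi_\gamma(\F)$ is $J'$-Whittaker. Otherwise $\Psi_\gamma(\F)=0$.
\end{lemma}

\begin{proof}
The sheaf $a_\gamma^*\F$ is equivariant against $\chi(\sum_{i\in J}t^{\langle\gamma,\check\alpha_i\rangle}\res_i)$. If $\gamma$ is $J$-dominant, this character is lisse across $t=0$, where it equals $\chi(\sum_{i\in J'}\res_i)$. The first claim follows.

Suppose that $e=\langle\gamma,\check\alpha_i\rangle<0$ for some $i\in J$. Choose a copy of $\G_a$ in the $i^{\text{th}}$ root subgroup of $N^\omega(K_y)$ on which $\res_i$ is the coordinate $z$. The pullback of $a_\gamma^*\F$ along the smooth action map of $\G_a$ is $a_\gamma^*\F\otimes\chi(t^ez)$. Up to shift, this is the Fourier transform of a sheaf supported on the graph $z'=t^e$. The closure of this graph does not meet $t=0$, so the nearby cycles vanish.
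\end{proof}

This proves the vanishing assertions of both theorems, and the proof applies equally to D-modules.

If $\K$ lives on one component of $C^J$, then up to a power of $\zeta(t)$ the sheaf $a_\gamma^*\IC_J(\K)$ is the intermediate extension of $\mathfrak m^\Delta\K\otimes\chi(\sum_{i\in J}t^{\langle\gamma,\check\alpha_i\rangle}\ev_i)$. So $\Psi_\gamma(\IC_J(\K))$ depends only on the numbers $\langle\gamma,\check\alpha_i\rangle$ for $i\in J$. Adding a central cocharacter of $M_J$, \emph{we assume from now on that $\gamma$ is dominant}.

\subsection{} Each assertion below involves only the components $X^{\mu'}$ with $\mu'$ below some fixed $\mu$. We may therefore descend all data to a finite field $\Fq$, which we enlarge freely. We assume that $2n$ divides $q-1$, fix $q^{1/2}$, and normalize pullbacks $f^\Delta$ to preserve weights. A \emph{class} is an element of the Grothendieck group of mixed sheaves. By Chebotarev's theorem, a class is determined by its trace functions over the extensions of $\Fq$. Verdier duality $\mathbb D$ replaces $\chi$ and $\zeta$ by their inverses, and we use every statement for both choices.

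For a Whittaker sheaf $\F$, define classes on $\Conf$ by
\[ \sigma(\F)=[\mathfrak s^*\mathfrak p^\Delta\F],\qquad\Phi_!(\F)=[\pi_!\mathfrak p^\Delta\F],\qquad\Phi_*(\F)=[\pi_*\mathfrak p^\Delta\F]. \]
If the restriction of $\F$ over $C^J$ is $\mathfrak m^\Delta\K\otimes\chi(\sum\ev_i)$, then $\sigma(\F)=[u_!\K]$. Thus $\sigma(\F)$ determines the class of $\F$. Equality of classes is a Zariski local condition, so Lemma \ref{smooth} gives $\mathbb D\Phi_!=\Phi_*\mathbb D$.

\begin{proposition}\label{contract}
For a $J$-Whittaker sheaf $\F$ we have $\Phi_!(\Psi_\gamma\F)=\Phi_!(\F)$. If $\gamma$ is regular, then also $\sigma(\Psi_\gamma\F)=\Phi_*(\F)$.
\end{proposition}

\begin{proof}
We use the contraction principle (\cite{Br}, \cite{DG}): if the monoid $\A^1$ acts on a separated scheme, with fixed locus embedded by $e$ and retraction $r$, then $r_*\mathscr G\to e^*\mathscr G$ is an isomorphism for $\G_m$-equivariant $\mathscr G$. The same follows for iterated extensions of such sheaves, and we may first precompose the action with a power map.

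Let $e$ and $r$ refer to the action $*$ on $Z^\mu$, and put $\F'=\mathfrak p^\Delta\F$. The action $t'\cdot(t,z)=(t't,t'*z)$ contracts $\A^1\times Z^\mu$ onto the same fixed locus, and $a_\gamma^*\F'$ is equivariant for it. Apply the principle to $\mathscr G=j_*(a_\gamma^*\F'\otimes\zeta^c\otimes L_a)$ and to $i^*\mathscr G$. We obtain
\[ r_*i^*\mathscr G\cong e^*i^*\mathscr G\cong(r\circ\mathrm{pr}_Z)_*\mathscr G\cong r_*\F'\otimes R\Gamma(\G_m,\zeta^c\otimes L_a), \]
where the last isomorphism comes from the change of variables $(t,z)\mapsto(t,\gamma(t)z)$. The last factor vanishes if $\zeta^c$ is nontrivial, and otherwise its colimit over $a$ is $\Ql$. Therefore
\[ r_*\Psi_\gamma\F'\cong e^*\Psi_\gamma\F'\cong r_*\F'. \]
Since $\pi$ factors through $r$, Lemma \ref{smooth} gives $\Phi_*\Psi_\gamma=\Phi_*$, and the first claim follows by duality. For regular $\gamma$ we have $e=\mathfrak s$ and $r=\pi$, which gives the second.
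\end{proof}

\section{Jacquet integrals}\label{jacsec}

\subsection{} Choose a uniformizer $\varpi_x$ at each closed point $x$, and let $q_x$ be the order of the residue field $k_x$. Write $\psi$ and $\zeta$ for the characters of $k_x$ and $k_x^\times$ given by our two sheaves.

Relative determinants of lattices in $\mathfrak g(K_x)$, pushed out along $\zeta$, define a central extension of $G(K_x)$. It is pulled back from the tame symbol extension of $\mathrm{SL}(\mathfrak g)$, so it is the metaplectic cover with quadratic form $\pm Q$ in the sense of \cite{BD}. The sign depends on conventions and plays no role. The cover splits over $G(O_x)$ and over unipotent subgroups. Let $x_\beta(v)$ and $h_\beta(v)$ be Steinberg's elements for a coroot $\beta$. Since $2n\mid q-1$, there is a homomorphic lift $\nu\mapsto\varpi^\nu$ with $\varpi^\beta=h_\beta(\varpi)$. For $z\in O_x^\times$ and $a\geq1$, Steinberg's relations give
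\begin{equation}\label{iwasawa}
x_\beta(z\varpi^{-a})\in\zeta(z)^{\pm aQ(\beta)}\,N^-(K_x)\,\varpi^{-a\beta}\,G(O_x).
\end{equation}
See \cite{PP}, Section 3, for these facts.

The lifts give a point $\varpi^D$ of the torsor over each $D\in\Conf(\Fq)$. We record a class on $\Conf$ by the formal series $\sum_D\tr(\Fr,\varpi^D)e^D$. The lift $\varpi_x^\nu$ is given by a formula independent of $x$ and $\varpi_x$. So after rescaling (\ref{line}) by a constant for each $\nu$, it corresponds to $(d\varpi_x)^{-b(\nu)}$. With this normalization, the identifications used in Section \ref{twist} preserve the coefficients of our series.

Fix $x$, and drop it from the notation until Section \ref{global}. For $J$-dominant $\nu$, define right $G(O)$-invariant functions on the cover by
\[ f_\nu(v\varpi^\nu)=\psi\Big(\sum_{i\in J}\res_iv\Big)q^{-\langle\nu,\check\rho\rangle},\qquad\varphi(v^-\varpi^{\nu'})=q^{\langle\nu',\check\rho\rangle}e^{\nu'} \]
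for $v\in N(K)$, $v^-\in N^-(K)$, and $\nu'\in\Lambda$. Here $f_\nu$ vanishes off the $N(K)$-orbit of $\varpi^\nu$. The center of the cover acts on $f_\nu$ by the tautological character and on $\varphi$ by its inverse. Put
\[ \mathcal J_J^\nu=\sum_{g\in G(K)/G(O)}f_\nu(g)\varphi(g). \]
Each coefficient is a finite sum, and $\mathcal J_J^\nu=e^\nu+\text{lower terms}$. The trace formula for the fibers (\ref{fiber}), together with the formula for $d_\mu$, gives
\begin{equation}\label{trace}
\Phi_!(\F)=\sum_{D=\sum\nu_xx}\sigma(\F)(D)\prod_x\mathcal J_{J,x}^{\nu_x}
\end{equation}
for every $J$-Whittaker sheaf $\F$. In the factor at $x$, the symbol $e^\nu$ stands for $e^{\nu x}$.

\subsection{} Define the metaplectic Demazure and Demazure-Lusztig operators by
\[ \partial_ie^\nu=e^\nu\,\frac{1-e^{-([\nu]_i+1)n_i\alpha_i}}{1-e^{-n_i\alpha_i}},\qquad T_ie^\nu=(1-q^{-1})(\partial_i-1)e^\nu+g_i(\langle\nu,\check\alpha_i\rangle+1)\,e^{s_i\nu-\alpha_i}. \]
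Here $g_i(a)=q^{-1}\sum_{z\in k_x^\times}\psi(z)\zeta(z)^{\mp aQ(\alpha_i)}$. This equals $-q^{-1}$ if $n_i\mid a$, and otherwise has absolute value $q^{-1/2}$. One has $(T_i-q^{-1})(T_i+1)=0$; see \cite{CGP} and \cite{PP}, Section 4. Write $T_w$ for the product along a reduced word for $w$.

\begin{lemma}\label{cs}
For $J$-dominant $\nu$,
\[ \mathcal J_J^\nu=\prod_{\beta\in R^+\setminus R_J^+}\frac{1-q^{-1}e^{-n_\beta\beta}}{1-e^{-n_\beta\beta}}\cdot\sum_{w\in W_J}T_we^\nu. \]
\end{lemma}

For $J=I$ this is the Casselman-Shalika formula (\cite{CS}, \cite{M}) in the form due to Patnaik and Pusk\'as \cite{PP}. We need their recursion for Levi subgroups, so we include a proof.

\begin{proof}
Write $M=M_J$ and $N=U\rtimes N_M$. The Gindikin-Karpelevich formula (\cite{M}, Theorem 12.1) says that $\int_{U(K)}\varphi(v)\,dv$ is the product in the lemma. By the Iwasawa decomposition of $M$, for $m\in M(K)$ the integral $\int_{U(K)}\varphi(mv)\,dv$ is this product times $\varphi(m)$. The character is trivial on $U(K)$. So it remains to show that the sum of $f_\nu\varphi$ over $M(K)/M(O)$ is $\sum_wT_we^\nu$.

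First let $J=\{i\}$. By (\ref{iwasawa}), the coefficient of $e^{\nu-a\alpha_i}$ for $a\geq1$ is
\[ q^{-a}\sum_{z\in(O/\varpi^a)^\times}\psi\big(\res(z\varpi^{\langle\nu,\check\alpha_i\rangle-a}d\varpi)\big)\,\zeta(z)^{\mp aQ(\alpha_i)}. \]
Evaluating this, we find that the sum is $(1+T_i)e^\nu$.

In general, a point $g\in M(K)/M(O)$ defines a reductive model of $M$ over $O$. The Borel subgroups $B\cap M$ and $B^-\cap M$ specialize to flags $b^+$ and $b^-$ of its special fiber. Let $w(g)\in W_J$ be the position of $b^+$ relative to $b^-$, normalized so that opposite flags have position $1$. Let $\mathcal J_w$ be the sum of $f_\nu\varphi$ over the points with $w(g)=w$. The flags are opposite only if $g$ lies in the image of $T(K)$, so $\mathcal J_1=e^\nu$. We must show that $\mathcal J_{s_iw}=T_i\mathcal J_w$ when $s_iw>w$.

Let $P_i^-\supset B^-\cap M$ be the parabolic of $M$ with Levi quotient $M_{\{i\}}$. The condition $w(g)\in\{w,s_iw\}$ says that $b^+$ lies in a given orbit of $P_i^-$. Projecting $g$ and $b^+$ along the unipotent radical of $P_i^-$ maps this locus to the affine flag variety of $M_{\{i\}}$. The map is equivariant for the root subgroup $N_i(K)$. Let $h$ be the pushforward of $f_\nu$, a function of a point of $M_{\{i\}}(K)/M_{\{i\}}(O)$ and a flag $b\in\mathbb P^1$. Then $\mathcal J_w=A(h)$ and $\mathcal J_{s_iw}=A'(h)$, where $A$ and $A'$ sum $h\varphi$ over $b\neq b^-$ and $b=b^-$ respectively.

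We check that $A'=T_iA$ on a spanning set of the equivariant functions. They are supported over the orbits of the points $\varpi^\lambda$ with $\langle\lambda,\check\alpha_i\rangle\geq-1$. Only $\lambda\leq\nu$ occur in $h$, so finitely many occur in each coset of $\mathbb Z\alpha_i$. There are three kinds.
\begin{itemize}
\item For $\langle\lambda,\check\alpha_i\rangle\geq0$, the function $f_\lambda$ placed on $b=b^+$. Here $A=e^\lambda$ and $A+A'=(1+T_i)e^\lambda$.
\item For $\langle\lambda,\check\alpha_i\rangle\geq0$, the pullback of $f_\lambda$. Here $A'=(1+T_i)e^\lambda$ and $A=qA'$, and the quadratic relation applies.
\item For $\langle\lambda,\check\alpha_i\rangle=-1$, a function supported on $b\neq b^+$ whose sum over $b$ vanishes, so that $A+A'=0$. Away from $\varpi^\lambda$ we have $b^+=b^-$, so $A'$ is a multiple of $e^\lambda$. Finally $T_ie^\lambda=-e^\lambda$. \qedhere
\end{itemize}
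\end{proof}

\subsection{} Only the first terms of this formula as $q\to\infty$ will matter. We fix $\Ql\cong\mathbb C$, and estimates are coefficientwise.

The paths of Section \ref{twist} were chosen so that
\begin{equation}\label{labels}
[-\beta_{i,a}]_j=\begin{cases}-1&j=j_a,\\ 1&j=j_{a+1},\ a<h,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, $[-\alpha_i]_i=-1$ since $n_i\geq2$. For $j\neq i$, the label $[-\alpha_i]_j$ vanishes unless $n_j\leq-\langle\alpha_i,\check\alpha_j\rangle$. If $r$ is the lacing number then $n_{\text{long}}=n_{\text{short}}/\gcd(n_{\text{short}},r)$, so this inequality holds only in cases (a) and (b). In those cases (\ref{labels}) is read off from the Cartan matrix, using $n_i=r$ in case (a).

\begin{lemma}\label{asymp}
For $J$-dominant $\nu$ we have $\sum_{w\in W_J}T_we^\nu=\ch_J^\nu+O(q^{-1/2})$. Moreover,
\[ \sum_{w\in W_J}T_w1=1+\sum_{(i,a)\,:\,j_0,\dots,j_a\in J}g_i(1)\,e^{-\beta_{i,a}}+O(q^{-1}). \]
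\end{lemma}

\begin{proof}
We have $T_i=\partial_i-1+O(q^{-1/2})$, and the $\partial_i$ are the usual Demazure operators of the metaplectic dual root system acting on the labels $[\nu]_i$. The sum over $W_J$ of the products of the $\partial_i-1$ is the Demazure operator of the longest element. So the first claim is the Demazure character formula.

For the second, apply the letters of a reduced word to $1$ one at a time. The first letter $i$ gives $g_i(1)e^{-\alpha_i}$, which is $O(q^{-1})$ if $n_i=1$ and $O(q^{-1/2})$ otherwise. So we may replace each later $T_j$ by $\partial_j-1$. By (\ref{labels}), this operator sends $e^{-\beta_{i,a}}$ to $e^{-\beta_{i,a+1}}$ if $j=j_{a+1}$, and to zero if $j\neq j_a,j_{a+1}$. A reduced word does not repeat a letter consecutively. Hence only the words $s_{j_a}\cdots s_{j_0}$ contribute, and each is the only reduced word of its element.
\end{proof}

We now give Frobenius structures to the spaces in the theorems. Frobenius acts trivially on $\mathfrak u_{J/J'}$ and $H^\nu_{\nu'}$, and $\std=\Ql(-\frac12)\oplus\Ql(\frac12)$, so that its Frobenius weights are its $\mathfrak{sl}_2$-weights. On the line of degree $-\beta_{i,a}$ in $\mathfrak c_{J/J'}$, we let $\Fr_x$ act by $-q_x^{1/2}g_i(1)$. This is consistent as $x$ varies by the Hasse-Davenport relation. It has weight zero, and inverting $\psi$ and $\zeta$ replaces it by its inverse.

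If $j_a\notin J'$, then by (\ref{labels}) the character $\ch_{J'}^{-\beta_{i,a}}$ is that of a standard representation in type $A$. It is the sum of the $e^{-\beta_{i,a'}}$ over $a'\geq a$ with $j_{a+1},\dots,j_{a'}\in J'$. Consequently
\begin{equation}\label{csum}
\mathfrak c_{J/\emptyset}\cong\mathfrak c_{J'/\emptyset}\oplus\Res^{J'}_\emptyset\mathfrak c_{J/J'},
\end{equation}
where $\Res^{J'}_\emptyset$ replaces a line of degree $\nu$ by its tensor product with a space of character $\ch_{J'}^\nu$.

\subsection{}\label{global} We return to the global situation. Put
\[ \Omega_\beta=\prod_x(1-q_x^{-1}e^{-n_\beta\beta x}),\qquad\Upsilon_\beta=\prod_x(1-e^{-n_\beta\beta x}). \]
Write $\Omega_{J/J'}$ and $\Upsilon_{J/J'}$ for the products over $\beta\in R_J^+\setminus R^+_{J'}$, and omit the subscript $I/\emptyset$.

\begin{lemma}\label{transl}
Multiplication by $\Omega_\beta$ and $\Upsilon_\beta$ defines invertible operators on classes on $\Conf$, and $\mathbb D\Omega_\beta=\Upsilon_\beta\mathbb D$. If $\K$ is a direct sum of pure perverse sheaves on $C$, then
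\[ \Omega_{J/J'}\Upsilon_{J/J'}[u_{!*}\K]=[u_{!*}(\PL(\mathfrak u_{J/J'}\otimes\std)\star\K)]. \]
\end{lemma}

\begin{proof}
Consider the finite map $\add:X^{(m)}\times X^\mu\to\Conf$ sending $(A,D)$ to $D-n_\beta\beta A$. We first identify the two twistings on the source, by $\mathscr L_D$ and by $\mathscr L_{D-n_\beta\beta A}$. Let $\mathscr I$ be the $\G_m$-torsor of isomorphisms between these lines.

Let $H\to X^{(m)}\times X^\mu$ parametrize polar parts $v$ with pole divisor exactly $n_\beta A$, valued in the root line bundle of $\rho(\omega_X)(-D)$ corresponding to $\beta$. This map is smooth and surjective with geometrically connected fibers. Regluing by $x_\beta(v)$ produces a $G$-bundle with a $B$-reduction inducing $\rho(\omega_X)(-D)$ and a $B^-$-reduction inducing $\rho(\omega_X)(-D+n_\beta\beta A)$. This gives a map $\phi:H\to\mathscr I$. By (\ref{iwasawa}), at every rational point $\phi(v)$ carries $\varpi^D$ to $\varpi^{D-n_\beta\beta A}$ up to an $n^{\text{th}}$ power.

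On the fiber product of $H$ and $\mathscr I$, the Kummer sheaf $\zeta(\phi'/\phi(v))$ therefore has trace functions independent of $v$. So it is geometrically constant on the fibers over $\mathscr I$. It descends to a rank one local system on $\mathscr I$, namely its top compactly supported direct image, suitably Tate twisted. This local system identifies the two categories of twisted sheaves. The identification is t-exact, respects weights and duality, and preserves the coefficients of our series.

The stalk of $\PL_m(U)$ at a geometric point $\sum m_xx$ is $\bigotimes_x\wedge^{m_x}U[m_x](m_x/2)$. Hence the functor
\begin{equation}\label{conv}
\mathscr G\longmapsto\bigoplus_m\add_*(\PL_m(U)\boxtimes\mathscr G)
\end{equation}
multiplies series by $\prod_x\det(1-q_x^{-1/2}e^{-n_\beta\beta x}\Fr_x\mid U)$. The dual spaces $U=\Ql(\frac12)$ and $U=\Ql(-\frac12)$ give $\Omega_\beta$ and $\Upsilon_\beta$. These operators are unitriangular, and the first assertion follows.

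Now take $U=\std$ and $\mathscr G=u_{!*}\K$. The external product in (\ref{conv}) is the intermediate extension of its restriction to the disjoint locus, and intermediate extension commutes with finite direct image. The direct image from the disjoint locus has the same trace functions as $\PL(\std)\star\K$, with $\std$ in degree $-n_\beta\beta$. Since $u_{!*}$ is exact on pure perverse sheaves of a given weight, we obtain the formula for one $\beta$. Iterating gives the general case.
\end{proof}

For a $J$-Whittaker sheaf $\F$, define the normalized Jacquet integral
\[ \kappa_J(\F):=\Omega_{I/J}\Upsilon_{I/J}\,\Omega^{-1}\Phi_!(\F). \]

\begin{proposition}\label{kappa}
The class $\kappa_J(\F)$ determines the class of $\F$. Moreover,
\[ \mathbb D\kappa_J(\F)=\kappa_J(\mathbb D\F),\qquad\kappa_{J'}(\Psi_\gamma\F)=\Omega_{J/J'}\Upsilon_{J/J'}\,\kappa_J(\F). \]
\end{proposition}

\begin{proof}
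By (\ref{trace}), $\kappa_J(\F)$ is obtained from $\sigma(\F)$ by a unitriangular operator, which proves the first claim. The last formula is a restatement of Proposition \ref{contract}.

For duality, consider the $\emptyset$-Whittaker sheaf $\F_0=\Psi_{2\rho}\F$. Proposition \ref{contract}, formula (\ref{trace}), and Lemma \ref{cs} for the empty set give
\[ \Phi_!(\F)=\Phi_!(\F_0)=\Omega\Upsilon^{-1}\sigma(\F_0)=\Omega\Upsilon^{-1}\Phi_*(\F). \]
Thus $\Omega^{-1}\Phi_!=\Upsilon^{-1}\Phi_*$. Duality exchanges the two sides, so this operator commutes with $\mathbb D$. So does $\Omega_{I/J}\Upsilon_{I/J}$, by Lemma \ref{transl}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{meta} in positive characteristic}\label{proofsec}

\subsection{} Say that a class has \emph{weights $\leq w$} if, after enlarging $\Fq$, it is a combination of simple perverse sheaves of weights $\leq w$. If a class has weights $<w$ and its dual has weights $<-w$, then it is zero. Write $\|c\|$ for the $\ell^2$-norm of the trace function of a class $c$, viewed as a function of the order $q$ of the field.

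\begin{lemma}\label{norm}
A class $c$ on a scheme of finite type has weights $\leq w$ if and only if $\|c\|=O(q^{w/2})$ over the extensions of some finite field.
\end{lemma}

\begin{proof}
After enlarging the field, write $c=\sum_jU_j\otimes\mathscr Q_j$. Here the $\mathscr Q_j$ are perverse of weight zero, geometrically simple, and pairwise geometrically nonisomorphic, and the $U_j$ are virtual Frobenius modules. By the orthogonality theorem (\cite{K}, Section 1.7), the Gram matrix of the trace functions of the $\mathscr Q_j$ tends to the identity. So $\|c\|^2$ is comparable to $\sum_j|\tr(\Fr,U_j)|^2$. Finally, a sum $\sum m_zz^r$ over distinct numbers $z$, with all $m_z\neq0$, is $O(R^r)$ if and only if every $|z|\leq R$.
\end{proof}

\begin{proposition}\label{ic}
If $\K$ is a pure perverse sheaf on $C^J$, then
\[ \kappa_J(\IC_J(\K))=\big[u_{!*}(\PL(\mathfrak c_{J/\emptyset})\star\Res^J_\emptyset\K)\big]. \]
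\end{proposition}

\begin{proof}
We may assume that $\K$ has weight zero and lives on one component. Let $\epsilon(\K)$ be the difference of the two sides. By Proposition \ref{kappa} we have $\mathbb D\epsilon(\K)=\epsilon(\mathbb D\K)$. So it suffices to prove that $\epsilon(\K)$ always has weights $<0$, or equivalently that $\|\epsilon(\K)\|=O(q^{-1/2})$ on each $X^\mu$.

The $*$-restriction to the boundary of an intermediate extension of weight zero has weights $\leq0$ and lies in negative perverse degrees. Its class therefore has weights $<0$ (\cite{BBD}, 5.3.2 and 5.4.1). So, up to functions of norm $O(q^{-1/2})$, we may replace $\sigma(\IC_J(\K))$ by $[u_!\K]$, and replace $u_{!*}$ by $u_!$ on the right hand side.

By (\ref{trace}) and Lemma \ref{cs}, the operator taking $\sigma(\F)$ to $\kappa_J(\F)$ sends $e^D$, for $D=\sum\nu_xx$, to
\begin{equation}\label{kernel}
\Omega_{I/J}\,\Omega_{J/\emptyset}^{-1}\prod_x\Big(\sum_{w\in W_J}T_we^{\nu_x}\Big)_x.
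\end{equation}
On the other hand, the operation $\PL(\mathfrak c_{J/\emptyset})\star\Res^J_\emptyset$ acts on trace functions by sending $e^D$ to
\begin{equation}\label{leading}
\prod_{x\in S\cup\operatorname{supp}D}(\ch_J^{\nu_x})_x\ \prod_{x\notin S\cup\operatorname{supp}D}\Big(1+\sum_{(i,a)\,:\,j_0,\dots,j_a\in J}g_i(1)e^{-\beta_{i,a}}\Big)_x.
\end{equation}

Compare the coefficients of $e^{D'}$, where $D'\leq D$ lies in $X^\mu$. Suppose that $D'$ has $d$ more geometric points outside $S$ than $D$ has. The local factors of the $\Omega_\beta$ are $1+O(q_x^{-1})$. So by Lemma \ref{asymp}, both coefficients are $O(q^{-d/2})$, and their difference is $O(q^{-(d+1)/2})$.

For fixed $D$ and $d$ there are $O(q^d)$ such $D'$. For fixed $D'$ the number of configurations $D\geq D'$ is bounded in terms of $\mu$. By the Cauchy-Schwarz inequality, the operators (\ref{kernel}) and (\ref{leading}) have $\ell^2$-operator norm $O(1)$, and their difference has norm $O(q^{-1/2})$. Since $\|[\K]\|=O(1)$, the required estimate follows.
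\end{proof}

\subsection{} We can now finish the argument.

\begin{proof}[Proof of Theorems \ref{main} and \ref{meta} for $k=\overline{\mathbb F}_p$]
We may assume that $\K$ is simple and pure of weight zero. Put $\F=\IC_J(\K)$ and
\[ \K'=\PL(\mathfrak u^{\hw}_{J/J'}\otimes\std)\star\PL(\mathfrak c_{J/J'})\star\Res^J_{J'}\K. \]
The part $\K'_i$ of $\mathfrak{sl}_2$-weight $i$ is pure of weight $i$. Propositions \ref{kappa} and \ref{ic} and Lemma \ref{transl} give
\begin{equation}\label{final}
\kappa_{J'}(\Psi_\gamma\F)=\big[u_{!*}\big(\PL(\mathfrak u_{J/J'}\otimes\std)\star\PL(\mathfrak c_{J/\emptyset})\star\Res^J_\emptyset\K\big)\big].
\end{equation}

Restriction acts on each point of a configuration separately. It is therefore transitive, and
\[ \Res^{J'}_\emptyset(\PL(U)\star-)\cong\PL(\Res^{J'}_\emptyset U)\star\Res^{J'}_\emptyset(-). \]
We also have $\Res^{J'}_\emptyset\mathfrak u^{\hw}_{J/J'}=\mathfrak u_{J/J'}$. Applying Proposition \ref{ic} to each $\K'_i$ and using (\ref{csum}), we see that $\kappa_{J'}(\IC_{J'}(\K'))$ also equals the right hand side of (\ref{final}). By Lemma \ref{equiv} and Proposition \ref{kappa},
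\[ [\Psi_\gamma\F]=[\IC_{J'}(\K')]. \]

Take the parts of weight $i$. By Gabber's theorem, $\gr_i\Psi_\gamma\F$ and $\IC_{J'}(\K'_i)$ have the same composition factors. Both are semisimple over $k$, so they are isomorphic. For each simple sheaf, its multiplicity spaces in $\gr\Psi_\gamma\F$ and $\IC_{J'}(\K')$ are then finite-dimensional $\mathfrak{sl}_2$-modules with the same character. Hence the isomorphism can be chosen $\mathfrak{sl}_2$-equivariant.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{meta} for D-modules}\label{zerosec}

\subsection{} We remove the exponentials by a Fourier transform, as in the theory of exponential Hodge structures \cite{KS}, and then specialize. By the Lefschetz principle we may take $k=\mathbb C$. Keep the notation $\F$ and $\K'_i$, with $\K$ simple. As at the end of the last proof, it suffices to show that $\gr_i\Psi_\gamma\F\cong\IC_{J'}(\K'_i)$ over each $Y_{\leq\mu}$.

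The following constructions make sense in any characteristic. Let $V\to Y_{\leq\mu}$ be the cover from Section \ref{whit}, taken over the $\G_m$-torsor in the twisted case. The adjoint torus acts on $Y$ and $\mathscr L$ through automorphisms of $G$, and $\rho(s)$ multiplies each $\ev_i$ by $s$. The map
\[ \vartheta:V\times\G_m\longrightarrow Y_{\leq\mu},\qquad(v,s)\longmapsto\rho(s)v \]
is smooth and surjective with connected fibers. So it suffices to find the isomorphism after applying $\vartheta^\Delta$.

Let $\mathrm{Four}$ denote the Fourier transform along the second factor of $V\times\A^1$, followed by restriction to the locus $s\neq0$ in the dual line. It is t-exact. Call a perverse sheaf on $V\times\A^1$ \emph{negligible} if it is pulled back from $V$. Then $\mathrm{Four}$ kills the negligible simple objects, and sends the remaining ones to pairwise nonisomorphic simple objects. We use the same notation in the presence of the parameter $t$, and recall that $\mathrm{Four}$ commutes with nearby cycles in $t$.

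Each simple summand of $\vartheta^\Delta\IC_{J'}(\K'_i)$ is the intermediate extension of a sheaf
\[ \mathscr Q[1]\otimes\chi(sf)\otimes\zeta^a(s), \]
where $\mathscr Q$ is an admissible simple perverse sheaf on a locally closed subscheme $V'\subset V$ and $f=\sum_{i\in J'}\ev_i$. Let $\delta_a$ be the skyscraper at $0\in\A^1$ if $\zeta^a$ is trivial, and the intermediate extension of $\zeta^{-a}[1]$ otherwise. Pull back $\mathscr Q\boxtimes\delta_a$ along the automorphism $(v,z)\mapsto(v,z-f(v))$ of $V'\times\A^1$, and take the intermediate extension. Then $\mathrm{Four}$ of the result is the summand we started with.

In this way we obtain an admissible sheaf $\mathscr B_i$ on $V\times\A^1$ with $\mathrm{Four}(\mathscr B_i)\cong\vartheta^\Delta\IC_{J'}(\K'_i)$. The same construction with $f=\sum_{i\in J}t^{\langle\gamma,\check\alpha_i\rangle}\ev_i$ gives an admissible sheaf $\mathscr A$ on $\G_m\times V\times\A^1$, whose transform is the normalized pullback of $\bigoplus_ja_\gamma^*\F\otimes\zeta^j(t)$. Neither $\mathscr A$ nor $\mathscr B_i$ involves $\chi$. Write $\Psi(\mathscr A)$ for the perverse unipotent nearby cycles, and consider the assertion
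\begin{equation}\label{star}
\gr_i\Psi(\mathscr A)\cong\mathscr B_i\oplus(\text{a negligible sheaf}).
\end{equation}
Applying $\mathrm{Four}$ shows that (\ref{star}) implies the desired isomorphism. Conversely, over $\overline{\mathbb F}_p$ the left hand side is semisimple by Gabber's theorem, so there (\ref{star}) follows from Section \ref{proofsec}.

\subsection{} Over $\mathbb C$, the Riemann-Hilbert correspondence and the identification $\Ql\cong\mathbb C$ turn (\ref{star}) into a statement about constructible sheaves of geometric origin. Spread out $X$, $E$, $V$, the strata, and the functions $\ev_i$ over a finitely generated subring of $\mathbb C$ containing $1/n\ell$ and the $n^{\text{th}}$ roots of unity.

By \cite{BBD}, Sections 6.1 and 6.2, for a suitable specialization to $\overline{\mathbb F}_p$ there are t-exact equivalences between categories of constructible complexes on the two fibers. These categories can be chosen to contain any given finite collection of objects of geometric origin. The equivalences can be chosen to commute with finitely many prescribed applications of the six operations, and they take simple perverse sheaves of geometric origin to admissible ones (\emph{loc.\ cit.}, 6.2.6).

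The sheaves $\mathscr A$ and $\mathscr B_i$ are built from $\K$ by finitely many such operations and by taking images and direct summands. The sheaf $\Psi(\mathscr A)$ and its monodromy are obtained from (\ref{beil}) for a single large $a$. A sheaf $\mathscr G$ is negligible exactly when $\mathrm{pr}^*\mathrm{pr}_*\mathscr G\to\mathscr G$ is an isomorphism, where $\mathrm{pr}$ is the projection to $V$. Thus (\ref{star}) over $\mathbb C$ is equivalent to (\ref{star}) for the specialization of $\K$, which we have proved. This completes the proof of both theorems. \qed

\end{document}
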